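# Invasion percolation on branching process trees in random environment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Invasion percolation is considered on the family tree of a supercritical branching process in an i.i.d. random environment. Assuming that the logarithmic mean offspring number has finite positive variance, we show that the invasion cluster is governed by the convex minorant of the associated random walk. The logarithm of the number of invaded vertices at height $n$ equals the distance from the walk to its minorant, up to $O(\log n)$. The backbone weights approach the critical value at rate $n^{-1/2}$. The number of outlets up to height $n$ is asymptotic to $\frac18\log^2 n$ and has Gaussian fluctuations. Thus the scaling laws known for a constant environment are destroyed by arbitrarily weak disorder between generations.

## 1. Introduction and statement of main results

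We study a cluster that grows greedily on a random tree whose offspring law changes at random from level to level. Let $F$ be a random probability generating function, and let the environment $\mathcal E=(F_1,F_2,\dots)$ consist of independent copies of $F$. Given $\mathcal E$, build a tree $T$ with root $o$ in which the vertices of height $n-1$ reproduce independently according to $F_n$. The height of an edge is that of its endpoint farther from $o$. The edges carry independent weights $U_e$, uniform on $(0,1)$.

The invasion starts from $o$ and at each step absorbs the lightest edge on the boundary of the part already invaded. The resulting subtree $\mathcal C$ is the *invasion cluster*. Under the hypotheses below, $T$ is infinite with positive probability for almost every $\mathcal E$. We write $\mathbf P^0_{\mathcal E}$ for the law of the weighted tree given $\mathcal E$, and $\mathbf P_{\mathcal E}$ for this law conditioned on $|T|=\infty$. The average of $\mathbf P_{\mathcal E}$ over the environment is denoted by $\mathbf P$.

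Let $e_1$ be the heaviest invaded edge and $e_{k+1}$ the heaviest edge invaded after $e_k$. These edges are the *outlets*; Lemma 2 shows that they exist. They cut $\mathcal C$ into finite *ponds* and lie on the unique infinite ray of $\mathcal C$, the *backbone*. Let $Q_k$ and $L_k$ be the weight and the height of $e_k$. Our aim is to describe
$$
Z_n:=\#\{v\in\mathcal C:\ v\text{ has height }n\},\qquad K_n:=\#\{k:L_k\le n\},\qquad W_n:=Q_{K_n+1}.
$$
Thus $W_n$ is the largest backbone weight above height $n$.

Put $m:=F'(1)$ and $\eta:=F''(1)/m^2$, and define $m_n,\eta_n$ from $F_n$ in the same way.

**Hypothesis A1.** $\mu:=\mathbf E\log m>0$ and $\sigma^2:=\mathbf{Var}\log m\in(0,\infty)$.

**Hypothesis A2.** There is $\kappa\in(0,1]$ such that $\mathbf E\eta^\kappa<\infty$ and, with probability 1,
$$
\frac{(1-s)F'(s)}{1-F(s)}\le\left(\frac{1-F(s)}{m(1-s)}\right)^{\kappa},\qquad 0\le s<1. \tag{1}
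$$

The percolation threshold of $T$ is $p_c:=e^{-\mu}$. Introduce the centred associated random walk
$$
S_0:=0,\qquad S_n:=X_1+\dots+X_n,\qquad X_n:=\log m_n-\mu,
$$
and let $\Gamma$ be the greatest convex minorant of the whole sequence $(S_n)_{n\ge0}$. Let $B$ be a standard Brownian motion and $\underline B$ its convex minorant on $[0,\infty)$ (see [11]).

**Theorem 1.** *Under Hypotheses A1 and A2, with probability 1,*
$$
\log Z_n=S_n-\Gamma_n+O(\log n).
$$
*Moreover, $(\sigma\sqrt n)^{-1}\log Z_{\lfloor nt\rfloor}$ converges in distribution to $B(t)-\underline B(t)$ in the topology of locally uniform convergence on $[0,\infty)$.*

**Theorem 2.** *Under Hypotheses A1 and A2, in the sense of finite-dimensional distributions,*
$$
\left\{\frac{\sqrt n\,(W_{\lfloor nt\rfloor}-p_c)}{\sigma p_c},\ t>0\right\}\Rightarrow\left\{-\underline B'(t),\ t>0\right\}.
$$

**Theorem 3.** *Under Hypotheses A1 and A2, with probability 1,*
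$$
K_n\sim\tfrac18\log^2n,\qquad \log L_k\sim\sqrt{8k},\qquad \log\frac1{Q_k-p_c}\sim\sqrt{2k}.
$$
*In addition, under $\mathbf P$,*
$$
\frac{K_n-\frac18\log^2n}{\log^{3/2}n}\Rightarrow N\!\left(0,\tfrac1{24}\right).
$$

The constants in Theorem 3 do not depend on the law of the environment.

**Corollary 4.** *Let $\mathsf p_t$ be the probability that simple random walk on $\mathcal C$, started at $o$, is at $o$ at time $t$. Under Hypotheses A1 and A2, $\limsup_{t\to\infty}\log\mathsf p_{2t}/\log t=-1$ with probability 1.*

The following examples show the scope of Hypothesis A2.

**Example 1.** Let $F(s)=s^d$ with a random integer $d\ge1$, so that $T$ is spherically symmetric. Then $\eta\le1$. For $\kappa=1$, (1) reads $ds^{(d-1)/2}\le1+s+\dots+s^{d-1}$, which is the inequality between the geometric and arithmetic means. In particular, our results apply when a coin toss decides, for each generation, whether its vertices have two or three children.

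**Example 2.** Geometric and Poisson laws with random mean have $\eta=2$ and $\eta=1$, respectively, and satisfy (1) with $\kappa=1$. For the former, (1) is an equality. For the latter it reads $y^2\le e^y+e^{-y}-2$, where $y=m(1-s)$.

**Example 3.** Suppose all offspring numbers lie in a fixed set $\{1,\dots,d\}$. Then $\eta\le d$. Retain each child with probability $1-s$, and let $Y$ be the number retained. Inequality (1) has the form $a\le r^\kappa$, where $a=P(Y=1\mid Y\ge1)$ and $1/r=E[Y\mid Y\ge1]$. Since $\log(1/r)\le1/r-1\le d(1-a)\le d\log(1/a)$, it holds with $\kappa=1/d$.

Invasion percolation goes back to Wilkinson and Willemsen [15]. For regular trees, Angel, Goodman, den Hollander and Slade [4] proved that $Z_n$ is of order $n$, that $W_n-p_c$ is of order $1/n$, and that the return probability decays with exponent $2/3$. The scaling limit of the cluster was found in [5]. Goodman [10] showed that $\log L_k\sim k$ and $-\log(Q_k-p_c)\sim k$, so that $K_n\sim\log n$.

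The scale $1/n$ persists on Galton–Watson trees [13], including those with power-law offspring of finite mean [12]. The Poisson-weighted infinite tree is treated in [2]. The number of outlets is logarithmic on $\mathbb Z^2$ as well [6], and [10] raises the possibility that ponds grow exponentially on quite general graphs.

To our knowledge, it was not known whether this behaviour survives in a random environment. The results above show that each of these laws changes as soon as $\sigma>0$, already for the bounded-degree trees of Example 1.

## 2. Auxiliary statements

Hypotheses A1 and A2 are assumed throughout. The letter $c$ denotes positive constants that may change from line to line. When the environment is fixed, constants may depend on it. By Hypothesis A2 and the Borel–Cantelli lemma, for almost every environment
$$
\eta_j^\kappa\le cj^2,\qquad j\ge1. \tag{2}
$$

Call $u_e:=\log(U_e/p_c)$ the *level* of the edge $e$. For $u\le\mu$, say that $e$ is *$u$-open* if $u_e\le u$. This has probability $p=p(u):=e^{u-\mu}$. A vertex is *$u$-good* if an infinite ray of $u$-open edges leads from it away from the root. Let $\theta_n(u)$ be the $\mathbf P^0_{\mathcal E}$-probability that a given vertex of height $n$ is $u$-good, and put
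$$
V_n(u):=S_n+un,\qquad R_n(u):=e^{-V_n(u)}/\theta_n(u).
$$
We omit $u$ when no confusion can arise. A vertex of height $n$ is joined by open paths to $e^{V_k-V_n}$ descendants of height $k$ on average. Hence
$$
\theta_n\le e^{V_k-V_n},\qquad k\ge n. \tag{3}
$$
In particular, $\theta_n(0)=0$.

For $k\ge n$, let $\pi_{n,k}(u)$ be the conditional probability, given that a vertex of height $n$ is $u$-good, that all its infinite $u$-open rays pass through the same vertex of height $k$.

The first lemma uses the standard representation of survival probabilities (see [9]). Condition (1) serves to dominate a product of generating functions by a power of a telescoping product, a device used for processes with immigration in [7].

**Lemma 1.** *For almost every environment, all $u\in(0,\mu]$ and all $n\le b\le k$,*
$$
\sup_{j\ge n}e^{-V_j}\le R_n\le\sum_{j\ge n}\eta_{j+1}e^{-V_j}<\infty,\qquad R_k\le R_n, \tag{4}
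$$
$$
\pi_{n,k}\le\pi_{b,k}\le\sum_{j\ge k}\eta_{j+1}^\kappa e^{-\kappa(V_j-V_b)}. \tag{5}
$$
*If instead $n\le k\le b$, then*
$$
1-\pi_{n,k}\le\sum_{j=n}^{k-1}\eta_{j+1}e^{-(V_j-V_b)}. \tag{6}
$$

**Proof.** The bounds $(EY)^2/EY^2\le P(Y>0)\le EY$, applied to the number of children retained with probability $1-s$, give
$$
0\le\frac1{1-F(s)}-\frac1{m(1-s)}\le\eta. \tag{7}
$$
We have $\theta_j=1-F_{j+1}(1-p\theta_{j+1})$ and $pm_{j+1}=e^{V_{j+1}-V_j}$. The probabilities $\theta_j^{(N)}$ of reaching height $N$ satisfy the same recursion. Iterating (7), we obtain
$$
e^{-V_n}/\theta_n^{(N)}\le e^{-V_N}+\sum_{j=n}^{N-1}\eta_{j+1}e^{-V_j}.
$$
Let $N\to\infty$. Since $V_N\sim uN$ and (2) holds, this gives the upper bound in (4). Applying (7) to $\theta_j$ itself yields
$$
0\le R_j-R_{j+1}\le\eta_{j+1}e^{-V_j}. \tag{8}
$$
Together with $R_j\ge e^{-V_j}$, this completes the proof of (4).

Conditioning on successive generations and using (1), we find
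$$
\pi_{n,k}=\prod_{j=n+1}^k\frac{p\theta_jF_j'(1-p\theta_j)}{\theta_{j-1}},\qquad
\frac{p\theta_jF_j'(1-p\theta_j)}{\theta_{j-1}}\le\left(\frac{R_j}{R_{j-1}}\right)^\kappa\le1 .
$$
Thus $\pi_{n,k}\le\pi_{b,k}\le(R_k/R_b)^\kappa$, and (5) follows from (4).

Given that a vertex of height $n$ is good, the number of vertices of height $k$ on its infinite open rays is at least 1 and has mean $R_n/R_k$. Hence $1-\pi_{n,k}\le(R_n-R_k)/R_k$. Now (8) and $R_k\ge e^{-V_b}$ give (6). The lemma is proved.

In a constant environment, the Markov structure of the outlets and its connection with Poisson processes are known from [2, 4, 10]. We need an exact inhomogeneous version.

Fix the environment. Let $\Pi$ be a Poisson process of unit intensity on $\mathbb N\times\mathbb R\times(0,1)$. We call the coordinates of a point $(k,u,y)$ its height, level and mark. Start at height 0 and let the level decrease from $\mu$ to 0. When the current height is $n$, *accept* the next point $(k,u,y)$ for which
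$$
k>n\quad\text{and}\quad y\le\pi_{n,k}(u),
$$
and make $k$ the current height.

**Lemma 2.** *For almost every environment, the outlets are $\mathbf P_{\mathcal E}$-a.s. well defined. The sequence of their heights and levels has the same law as that of the accepted points.*

**Proof.** Fix a rational $u\in(0,\mu)$. The sequence $(\theta_k(u))_{k\ge0}$ is stationary and positive, so $\limsup_k\theta_k(u)>0$ a.s. Once a $u$-good vertex has been invaded, all edges invaded later are $u$-open. Given the weighted tree up to height $k$, the first invaded vertex of height $k$, if there is one, is $u$-good with probability $\theta_k(u)$. By Lévy's zero-one law, only finitely many invaded edges have level above $u$. On the other hand, $\theta_k(0)=0$ for all $k$, so every infinite ray contains infinitely many edges of positive level. Hence the maxima defining the outlets are attained.

Let $u$ be the level of $e_1$. When $e_1$ is invaded, all other boundary edges are heavier, so they are never invaded. Therefore:

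- the path from $o$ to $e_1$ is $u$-open;
- the upper endpoint of $e_1$ is $u$-good;
- no infinite $u$-open ray from $o$ avoids $e_1$.

These properties characterize $e_1$, since they force $u$ to be the smallest level at which $o$ is good. After $e_1$, the process is the invasion of the subtree above $e_1$.

For a fixed edge $e$ and a fixed $u$, the three properties do not involve $u_e$. The density of $u_e$ at $u$ is $p(u)$, which is also the probability that $e$ is $u$-open. Summing over the edges of height $k$ gives
$$
\mathbf P^0_{\mathcal E}(|T|=\infty,\ L_1=k,\ u_{e_1}\in du)=\theta_0(u)\pi_{0,k}(u)\,du .
$$
Given $e_1$ and its level $u$, the subtree above $e_1$ is conditioned only on its root being $u$-good. So the heights and levels of the outlets form a Markov chain started at $(0,\mu)$. Its transition density from $(n,w)$ to $(k,u)$, for $k>n$ and $0<u<w$, is $\pi_{n,k}(u)\theta_n(u)/\theta_n(w)$.

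The same computation for the tree above a vertex of height $n$ gives $\theta_n(w)=\int_0^w\theta_n(u)\sum_{k>n}\pi_{n,k}(u)\,du$. Consequently,
$$
\frac{\theta_n(u)}{\theta_n(w)}=\exp\Big\{-\int_u^w\sum_{k>n}\pi_{n,k}(v)\,dv\Big\}. \tag{9}
$$
Thus the transition density is that of the accepted points. The lemma is proved.

We turn to the environment. The following facts about a centred walk with finite positive variance are classical; see [14, Ch. III] and [8, Sections XII.7 and XVIII.5]:
$$
\sup_y\mathbf P(y\le S_n\le y+x)\le c(1+x)n^{-1/2},\qquad x\ge0, \tag{10}
$$
$$
\mathbf P\big(\min_{k\le n}S_k\ge0\big)\asymp n^{-1/2},\qquad \sum_n\frac1n\Big(\mathbf P(S_n<0)-\frac12\Big)\ \text{converges}. \tag{11}
$$

For $u>0$, put $M(u):=\min_nV_n(u)$ and let $\tau(u)$ be the first index at which this minimum is attained. Then $\tau(u)$ is finite and increases to infinity as $u\downarrow0$. Let $0=\tau_0<\tau_1<\dots$ be the vertices of $\Gamma$. Its $i$th *face* $[\tau_{i-1},\tau_i]$ has length $\ell_i$ and slope $-s_i$, where $s_i$ decreases strictly to 0. Thus $\tau(u)=\sum_i\ell_iI\{s_i>u\}$.

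Set $D_j:=S_j-\Gamma_j$. Then
$$
V_j(s_i)-M(s_i)=D_j\quad(\tau_{i-1}\le j\le\tau_i),\qquad
V_j(s_i)-M(s_i)\ge(s_i-s_{i+1})(j-\tau_i)^+\quad(j\ge0). \tag{12}
$$

Let $\mathcal N$ be a Poisson process of points $(\ell,s)\in\mathbb N\times(0,\infty)$ with intensity $\ell^{-1}\mathbf P(-S_\ell/\ell\in ds)$.

**Lemma 3.** *One can couple $\mathcal N$ with the environment so that it differs from $\{(\ell_i,s_i)\}$ by finitely many points. With probability 1, $\log\ell_i\sim2i$, and each of*
$$
\log\ell_{i+1},\qquad\log\tau_i,\qquad-2\log s_i,\qquad-2\log(s_i-s_{i+1})
$$
*equals $\log\ell_i+O(\log i)$.*

**Proof.** Abramson and Pitman [1, Section 4] proved the following. Let a walk with continuous step law be run up to an independent time $N$ with $P(N\ge n)=q^n$. Then the lengths and increments of the faces of its convex minorant form a Poisson process of intensity $q^\ell\ell^{-1}\mathbf P(S_\ell\in dx)$. Letting $q\uparrow1$, we get
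$$
\{\tau(u),\ u>0\}\overset d=\Big\{\sum_{(\ell,s)\in\mathcal N}\ell\, I\{s>u\},\ u>0\Big\}.
$$

For a general step law, add to the steps independent centred Gaussian variables whose variance tends to 0. If $u$ is not an atom of any $-S_\ell/\ell$, the minimum of $V(u)$ is a.s. unique, so the left-hand side converges at $u$. At finitely many such $u$, the joint Laplace transform of the right-hand side converges by dominated convergence, because $\ell^{-1}\mathbf P(S_\ell<-u\ell)\le c(u\ell)^{-2}$. By right-continuity the identity holds in general. We may therefore assume that the faces are obtained from $\mathcal N$ by merging points with equal $s$.

Write $\lambda=\log\ell$. Call a point with $\ell\ge3$ *regular* if $\lambda^{-2}\le s\sqrt\ell\le\lambda^2$. By (10) and Chebyshev's inequality, the expected number of other points is at most $c+c\sum_{\ell\ge3}\ell^{-1}\lambda^{-2}<\infty$.

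Suppose two regular points $(\ell,s)$ and $(\ell',s')$ satisfy $|s-s'|\le\ell^{-1/2}\lambda^{-3}$, with $\ell$ large. Then $\ell'\le\ell^2$. By (10), the expected number of such pairs is at most
$$
c\sum_{\ell\ge3}\frac1{\ell\lambda^3}\sum_{\ell'\le\ell^2}\frac1{\ell'}<\infty .
$$
So only finitely many points are merged. Also, $-2\log s_i$ and $-2\log(s_i-s_{i+1})$ both equal $\log\ell_i+O(\log\log\ell_i)$.

The expected number of points of length $\ell$ is asymptotic to $1/(2\ell)$. Hence the number of points with $\log\ell\le t$ is a.s. asymptotic to $t/2$. By the Borel–Cantelli lemma, for every large integer $t$ some point has $\log\ell\in[t,t+5\log t]$. It follows that the increasing sequence $-2\log s_i$ is asymptotic to $2i$ and has increments $O(\log i)$. Finally, $\ell_i\le\tau_i\le i^{O(1)}s_i^{-2}$. The lemma is proved.

Put $P_g(u,x):=\mathbf P(\min_{k\le g}V_k(u)\ge-x)$.

**Lemma 4.** *For $u,x\ge0$ and $1\le g\le\infty$,*
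$$
P_g(u,x)\le c(1+x)P_g(u,0),\qquad P_g(u,0)\le c\,(g^{-1/2}+u).
$$

**Proof.** By Harris' inequality, (11) and the central limit theorem, there is $n_0$ such that
$$
\mathbf P\big(\min_{k\le n}S_k\ge0,\ S_n\ge\sqrt n\big)\ge cn^{-1/2},\qquad n\ge n_0 .
$$
The Markov property at time $n=\max(n_0,\lceil x^2\rceil)$ gives the first bound.

For the second, use the Sparre Andersen identity [8, Section XII.7]
$$
\sum_{n\ge0}z^nP_n(u,0)=\exp\Big\{\sum_{n\ge1}\frac{z^n}n\mathbf P(S_n\ge-un)\Big\}.
$$
Let $2\le g\le u^{-2}$ be finite and take $z=1-1/g$. By (10), the exponent exceeds its value at $u=0$ by at most $c\sum_nz^n(n^{-3/2}+un^{-1/2})\le c$. Hence the left-hand side is at most $c\sqrt g$, by (11). It is also at least $gP_g(u,0)/4$. This proves the bound for such $g$. The remaining cases are trivial or follow by monotonicity in $g$. The lemma is proved.

Next we show that the walk stays away from its minorant except near the vertices. Put
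$$
h_i:=\lceil\ell_i^{1/3}\rceil,\qquad J_i:=\{\tau_{i-1}+h_i,\dots,\tau_i-h_i\}.
$$

**Lemma 5.** *With probability 1, $D_j\ge i^2$ for all large $i$ and all $j\in J_i$.*

**Proof.** Let $N$ be a large power of 2, and put $x=\log^3N$ and $\delta=1/100$. Let $E_N$ be the event that there are $u\in N^{-1}\mathbb Z\cap(0,N^{-1/2+\delta}]$ and $0\le a<j<b\le N^{1+\delta}$ with
$$
\min(j-a,b-j)\ge\tfrac12N^{1/3},\qquad b-a\ge\tfrac12N,\qquad\max(V_a,V_j,V_b)\le M(u)+x .
$$
Suppose the assertion fails for a large $i$ with $N/2<\ell_i\le N$. Take $a=\tau_{i-1}$, $b=\tau_i$ and a grid point $u\in[s_i,s_i+1/N]$. By Lemma 3, $u<s_{i-1}$, so $M(u)=V_a(u)$. Then (12) and Lemma 3 show that $E_N$ occurs. It therefore suffices to prove that $\sum_N\mathbf P(E_N)<\infty$.

Fix $u,a,j,b$ and split the walk into four independent pieces.

On $[0,a]$ we have $S_a-S_k\le x$ for all $k$. By time reversal and Lemma 4, applied to $-S$ without drift, this has probability at most $cx(a+1)^{-1/2}$.

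After time $b$, the walk $V$ never falls below $V_b-x$. This has probability at most $cxu$.

Consider one of the two middle pieces, of length $g$. On its first third, $V$ stays above its initial value minus $x$, which has probability at most $cx(g^{-1/2}+u)$. On its last third, $V$ stays above its final value minus $x$, which has probability at most $cxg^{-1/2}$. Given these two parts, the total increment lies in $[-x,x]$ with probability at most $cxg^{-1/2}$, by (10). Since $u\sqrt g\le N^{3\delta/2}$, the piece contributes at most $cx^3N^{3\delta/2}g^{-3/2}$.

One middle piece has length at least $N/4$, and the other at least $N^{1/3}/2$. Summing over $u$, $a$ and the two lengths, we obtain
$$
\mathbf P(E_N)\le cx^8\,N^{1/2+\delta}\cdot N^{(1+\delta)/2}\cdot N^{3\delta-1/2-1/6}\cdot N^{-1/2+\delta}=cx^8N^{-1/6+11\delta/2}.
$$
This is summable over powers of 2. The lemma is proved.

The last auxiliary statement is obtained by splitting the environment at the minimum of the walk, as is customary for critical branching processes in random environment [3].

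**Lemma 6.** *With probability 1, $\limsup_i\theta_{\tau_i}(s_i)>0$.*

**Proof.** Fix $u\in(0,\mu]$ and let $A_u:=\{\min_nV_n(u)\ge0\}$. The environment shifted by $\tau(u)$ has the law of $\mathcal E$ conditioned on $A_u$.

Put $\delta=\kappa/2$. Then $\mathbf E[\eta_1^\delta(1+|X_1|)]<\infty$ by the Cauchy–Schwarz inequality. Using (4), the Markov property at time $j+1$ and the first bound of Lemma 4, we get
$$
\begin{aligned}
\mathbf E[\theta_0(u)^{-\delta}\mid A_u]
&\le c\sum_{j\ge0}\mathbf E\Big[\eta_{j+1}^\delta e^{-\delta V_j}(1+V_j+|X_{j+1}|);\ \min_{k\le j}V_k\ge0\Big]\\
&\le c\sum_{j\ge0}\mathbf E\Big[e^{-\delta V_j/2};\ \min_{k\le j}V_k\ge0\Big].
\end{aligned}
$$
By the duality lemma [8, Section XII.2], the last sum equals $(1-\mathbf Ee^{-\delta H/2})^{-1}$, where $H$ is the first weak ascending ladder height of $V(u)$. Since $H\ge X_1^+$, this is bounded uniformly in $u$.

Fatou's lemma now gives $\limsup_{u\downarrow0}\theta_{\tau(u)}(u)>0$ a.s. If $\tau(u)=\tau_i$, then $u<s_i$, and $\theta_{\tau_i}$ is nondecreasing. The lemma is proved.

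## 3. Proof of the main results

Fix an environment for which (2) and the preceding lemmas hold. By Lemma 2, in statements that concern only the outlets we may identify them with the accepted points of $\Pi$. Put
$$
A:=24/\kappa,\qquad\gamma_i:=Ai/\ell_i .
$$
When $i$ is fixed, we write $a=\tau_{i-1}$ and $b=\tau_i$, and drop the index from $\ell_i,s_i,h_i,\gamma_i,J_i$. By Lemma 3,
$$
\ell=e^{(2+o(1))i},\qquad a,\,b=\ell^{1+o(1)},\qquad s_{i-1},\ s,\ s-s_{i+1}=\ell^{-1/2+o(1)},\qquad\gamma,\,\gamma_{i+1}=\ell^{-1+o(1)}. \tag{13}
$$

Call a point $(k,u,y)\in\Pi$ with $0<u<\mu$ *exceptional for face $i$* if one of the following holds:

- (E1) $k\in(a,b]\setminus J$ and $u\le2s_{i-1}$;
- (E2) $k\ge a+h$, $u\ge s+\gamma$ and $y\le\pi_{a,k}(u)$;
- (E3) $k\in J$, $u<s+\gamma$ and $y>\pi_{a+h,k}(u)$;
- (E4) $k\in J$, $u\le s-\gamma$ and $y>\pi_{0,k}(u)$.

**Lemma 7.** *Almost surely, for all large $i$:*

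1. *no point is exceptional for face $i$;*
2. *every outlet of height greater than $\tau_{i-1}$ has level less than $s_i+\gamma_i$;*
3. *every outlet with height in $(\tau_{i-1},\tau_i]$ has its height in $J_i$.*

**Proof.** We bound the expected number of exceptional points. For (E1) it is at most $4hs_{i-1}=\ell^{-1/6+o(1)}$.

For (E2), let $u\ge s+\gamma$ and $j\ge a+h$. Then
$$
V_j(u)-V_a(u)=V_j(s)-M(s)+(u-s)(j-a)\ge\frac{Ai}2\max\Big(1,\frac{j-a}\ell\Big).
$$
Here we used Lemma 5 for $j\in J$, and $j-a\ge\ell/2$ for $j>b-h$. By (5) and (2),
$$
\sum_{k\ge a+h}\pi_{a,k}(u)\le c\sum_{j>a}j^3e^{-12i\max(1,(j-a)/\ell)}\le\ell^{4+o(1)}e^{-12i}.
$$
The expected number of points of type (E2) is at most $\mu$ times this bound.

For (E3) and (E4), use
$$
V_j(u)-V_b(u)=V_j(s)-M(s)+(s-u)(b-j).
$$
If $j\in J$ and $u<s+\gamma$, this is at least $i^2-Ai\ge Ai/2$. If $j<a+h$ and $u\le s-\gamma$, it is at least $\gamma\ell/2=Ai/2$. By (6) and (2), the expected number of points of these two types is at most $\ell^{2+2/\kappa+o(1)}e^{-12i/\kappa}$.

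All these bounds are summable in $i$ by (13), which proves assertion 1.

Let $\mathcal H_i$ be the statement that every outlet of height greater than $\tau_{i-1}$ has level at most $2s_{i-1}$. Suppose that $\mathcal H_i$ holds, that $i$ is large, and that face $i$ has no exceptional points. The first outlet $(k,u,y)$ with $k>a$ satisfies $y\le\pi_{a,k}(u)$, by (5). It is not of type (E1), so $k\ge a+h$. It is not of type (E2), so $u<s+\gamma$. This gives assertion 2, and assertion 3 follows from the absence of type (E1). Since $s+\gamma\le2s$, we also obtain $\mathcal H_{i+1}$.

It remains to start this induction. By (5), $\mathcal H_{i+1}$ holds on the event
$$
\{\Pi\text{ has no point with }k>\tau_i,\ s_i<u<\mu,\ y\le\pi_{\tau_i,k}(u)\}.
$$
By (9), this event has probability $\theta_{\tau_i}(s_i)/\theta_{\tau_i}(\mu)\ge\theta_{\tau_i}(s_i)$. By Lemma 6, infinitely many of these events occur with positive probability. The $i$th event depends only on the points of height greater than $\tau_i$, so this probability equals 1 by Kolmogorov's zero-one law. The lemma is proved.

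**Proof of Theorem 1.** We first work under $\mathbf P^0_{\mathcal E}$. Fix $n$ and $u\in(0,\mu]$. Run the invasion on the tree truncated at height $n$, and list the vertices of height $n$ as $\xi_1,\xi_2,\dots$ in the order in which they are reached. The vertices of $\mathcal C$ of height $n$ are then $\xi_1,\dots,\xi_{Z_n}$.

The list depends only on the truncated weighted tree, so the subtrees above its members are independent and identically distributed. Extend this sequence of subtrees by independent copies. Let $G=G_n(u)$ be the index of the first one whose root is $u$-good. Then $G$ is geometric with success probability $\theta_n(u)$.

*Lower bound.* Let $\tau_{i-1}\le n<\tau_i$ and $u=s+\gamma$. By Lemma 7, $\mathbf P_{\mathcal E}$-a.s. for all large $n$ the backbone vertex of height $n$ is $u$-good, so $Z_n\ge G$. By (3) and (12),
$$
\theta_n(u)\le e^{V_b(u)-V_n(u)}\le e^{-D_n+Ai}.
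$$
Since $\mathbf P^0_{\mathcal E}(G\le n^{-2}/\theta_n(u))\le n^{-2}$, the Borel–Cantelli lemma gives
$$
\log Z_n\ge D_n-Ai-2\log n
$$
for all large $n$. By (13), $i=O(\log n)$.

*Upper bound.* We claim that for every $u\in(0,\mu]$,
$$
\mathbf E^0_{\mathcal E}Z_n\le2e^{V_n(u)}R_0(u). \tag{14}
$$
Let $v$ be the first $u$-good vertex to be invaded. Fewer than $G$ vertices of height $n$ are invaded before $v$, or in total if $v$ does not exist. Moreover, $\mathbf E^0_{\mathcal E}G=e^{V_n}R_n\le e^{V_n}R_0$.

If $v\ne o$, the edge entering $v$ is not $u$-open, since otherwise the parent of $v$ would be good. That edge is the lightest on the boundary when it is invaded, so no other boundary edge is $u$-open at that moment. Hence all vertices invaded later are descendants of $v$ joined to it by $u$-open paths. This is also true if $v=o$.

For a given vertex $w$, the event $\{v=w\}$ is the intersection of $\{w\text{ is good}\}$ with an event that does not depend on the subtree above $w$. For $w\ne o$, the latter event says that the edge entering $w$ is not $u$-open, $w$ is invaded, and no earlier vertex is good. So, given that $v$ has height $k\le n$, the expected number of its open descendants of height $n$ is at most
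$$
e^{V_n-V_k}/\theta_k=e^{V_n}R_k\le e^{V_n}R_0 .
$$
This proves (14).

Now take $u=s_i$, where $\tau_{i-1}\le n<\tau_i$. By (4), (12), (2) and (13),
$$
e^{V_n}R_0\le e^{D_n}\sum_{j\ge0}\eta_{j+1}e^{-(s_i-s_{i+1})(j-\tau_i)^+}\le n^ce^{D_n}.
$$
Markov's inequality and the Borel–Cantelli lemma give $\log Z_n\le D_n+O(\log n)$. This proves the first assertion.

*Scaling limit.* On $[0,\tau(u)]$, the function $\Gamma$ coincides with the convex minorant of $S$ restricted to any interval $[0,N]$ with $N\ge\tau(u)$. The same holds for $B$. The Hájek–Rényi inequality gives
$$
\mathbf P\big(\tau(z/\sqrt n)>t'n\big)\le c/(z^2t').
$$
Given $t$ and $\varepsilon$, Donsker's theorem and this bound allow us to choose first $z$ small and then $t'$ large so that $tn\le\tau(z/\sqrt n)\le t'n$ with probability at least $1-\varepsilon$ for large $n$. Taking the convex minorant on a compact interval is continuous in the uniform norm. Hence, locally uniformly in $t$,
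$$
(\sigma\sqrt n)^{-1}\big(S_{\lfloor nt\rfloor},\Gamma_{nt}\big)\Rightarrow\big(B(t),\underline B(t)\big). \tag{15}
$$
Together with the first assertion, this proves Theorem 1.

We now relate the outlets to records. Scan the points of $\Pi$ with heights in $J$ downwards, starting from level $s+\gamma$. A point of level $s+\gamma-t$ is said to have *depth* $t$. It is a *record* if it is strictly higher than all points scanned before it. Let $r_i(t)$ be the number of records of depth at most $t$.

Number the heights in $J$ from the top as $j=1,\dots,|J|$. The depths of the first points at these heights are independent standard exponential variables. Hence the events that the $j$th height carries a record are independent and have probabilities $1/j$. Also,
$$
\mathbf P_{\mathcal E}(\text{the $j$th height carries a record of depth}\le t)=(1-e^{-jt})/j. \tag{16}
$$
Put
$$
t_1:=\gamma+i^4/\ell,\qquad t_2:=(s-s_{i+1})/2,\qquad t_3:=s+\gamma .
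$$

**Lemma 8.** *Almost surely, for all large $i$:*

1. *some record has depth in $(2\gamma,t_1]$;*
2. *every record with depth in $(2\gamma,t_2]$ is an outlet;*
3. *every outlet with height in $(a,b]$ and depth greater than $t_1$ is a record.*

**Proof.** With probability $1-e^{-|J|t_1}$ there is a point of depth at most $t_1$. Consider the first point at the greatest height occupied by such points. It is a record, and its depth is exponential conditioned to be at most $t_1$. So its depth is at most $2\gamma$ with probability $O(\gamma/t_1)=O(i^{-3})$. The Borel–Cantelli lemma gives assertion 1.

Let $(k,u,y)$ be a record of positive level and depth greater than $2\gamma$. Suppose that the current height $n$ is at most $b$ when this point is reached. By Lemma 7, either $n\le a$ or $n$ is the height of a point scanned earlier. In both cases $n<k$. The record is not of type (E4), so $y\le\pi_{0,k}(u)\le\pi_{n,k}(u)$, and it is accepted.

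By Lemma 7 for face $i+1$ and by (13), the current height is at most $b$ at all depths up to $t_2$. This proves assertion 2.

From the record in assertion 1 onwards, and until the current height exceeds $b$, the current height therefore equals the greatest height scanned so far. This proves assertion 3 and the lemma.

**Proof of Theorem 2.** Put $w_n:=\log(W_n/p_c)$ and $s(n):=\Gamma_n-\Gamma_{n+1}$. Let $\tau_{i-1}\le n<\tau_i$, so that $s(n)=s_i$. Lemma 7 gives $w_n<s+\gamma$.

With probability at least $1-\exp(-\ell^{1/12})$, some point of $\Pi$ has height in $J\cap(b-2\ell^{3/4},b]$ and level in $(s-\gamma-\ell^{-2/3},s-\gamma)$. So such a point exists for all large $i$. It is not of type (E4). Hence either it is accepted, or its height has already been reached. Therefore
$$
w_n\ge s-\gamma-\ell^{-2/3}\qquad\text{if }n\le b-2\ell^{3/4}.
$$
For the remaining $n$ in the face, $n+n^{4/5}\ge\tau_i$ by (13). Also, $w_n\ge w_{\tau_i}\ge(1-o(1))s_{i+1}$, by Lemma 8 for face $i+1$. Thus, almost surely,
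$$
(1-o(1))\,s\big(n+\lceil n^{4/5}\rceil\big)\le w_n\le(1+o(1))\,s(n). \tag{17}
$$

The convex function $\underline B$ has at most countably many corners. By Brownian scaling, it is a.s. differentiable at each fixed $t>0$. If convex functions converge to a limit differentiable at $t$, their slopes at points tending to $t$ converge to the derivative of the limit. Now (15), (17) and $W_n-p_c\sim p_cw_n$ give the result. Theorem 2 is proved.

**Proof of Theorem 3.** Let $N_i:=K_{\tau_i}-K_{\tau_{i-1}}$. The level $w_a$ of the first outlet above height $a$ is a stopping time for the downward scan of $\Pi$. Restart the scan of the heights in $J$ just below this level, and let $r_i'$ be the number of records within the next $t_1$ units of depth. By the strong Markov property, $r_i'$ has the same law as $r_i(t_1)$.

For large $i$ there are no points of type (E3). So, while the current height lies in $J$, every higher point with height in $J$ is accepted. Hence every outlet of face $i$ after the first is a record of the restarted scan. In particular, at most $1+r_i'$ outlets of the face have depth at most $t_1$. With Lemma 8, this gives, for all large $i$,
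$$
r_i(t_2)-r_i(t_1)\le N_i\le r_i(t_3)+r_i'+1. \tag{18}
$$

Let $\rho_i$ be the number of records whose height has number $j\ge\sqrt\ell$. Given the environment, the variables $\rho_i$ are independent, and
$$
\mathbf E_{\mathcal E}\rho_i=\tfrac12\log\ell_i+O(1),\qquad\mathbf{Var}_{\mathcal E}\,\rho_i=O(i).
$$
By (16), $\mathbf E_{\mathcal E}r_i(t_1)\le\log(\ell t_1)+O(1)=O(\log i)$. Also,
$$
\mathbf E_{\mathcal E}|r_i(t)-\rho_i|\le\sum_{j<\sqrt\ell}\frac{1-e^{-jt}}j+\sum_{j\ge\sqrt\ell}\frac{e^{-jt}}j\le\big|\log(t\sqrt\ell)\big|+O(1).
$$
By Lemma 3, this is $O(\log i)$ for $t=t_2$ and $t=t_3$.

Thus (18) gives $|N_i-\rho_i|\le\varepsilon_i$ for all large $i$, where $\varepsilon_i\ge0$ and $\mathbf E_{\mathcal E}\varepsilon_i=O(\log i)$. The series
$$
\sum_ii^{-5/4}\varepsilon_i\qquad\text{and}\qquad\sum_ii^{-5/4}(\rho_i-\mathbf E_{\mathcal E}\rho_i)
$$
converge a.s.: the first has finite mean, and the second has independent centred terms with summable variances.

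Define $I=I(n)$ by $\tau_{I-1}<n\le\tau_I$, and put $t=\log n$. By Lemma 3, $t\sim2I$. Kronecker's lemma and the monotonicity of $K_n$ yield
$$
K_n=\frac12\sum_{i\le I}\log\ell_i+o(t^{5/4})\qquad\text{a.s.} \tag{19}
$$
Since $\log\ell_i\sim2i$, we get $K_n\sim I^2/2\sim t^2/8$. Taking $n=L_k$ gives $\log L_k\sim\sqrt{8k}$. By (17) and Lemma 3, $W_n-p_c=n^{-1/2+o(1)}$. As $Q_k=W_{L_k-1}$, the assertion about $Q_k$ follows.

For the central limit theorem, put
$$
Y(t):=\sum_{(\ell,s)\in\mathcal N,\ \log\ell\le t}\log\ell .
$$
The $r$th cumulant of $Y(t)$ is $\sum_{\ell\le e^t}\ell^{-1}\mathbf P(S_\ell<0)\log^r\ell$. By (11) and Kronecker's lemma, the mean is $t^2/4+o(t)$. The variance is asymptotic to $t^3/6$. For $r\ge3$ the $r$th cumulant is $O(t^{r+1})=o(t^{3r/2})$. Therefore, for either choice of sign,
$$
t^{-3/2}\big(Y(t\pm t^{1/5})-t^2/4\big)\Rightarrow N(0,1/6).
$$

By Lemma 3, $\log\ell_i$ differs by $O(\log i)$ from the increasing sequence $-2\log s_i\sim2i$, and $t=-2\log s_I+O(\log I)$. Hence, almost surely for large $n$,
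$$
Y(t-t^{1/5})-O(1)\le\sum_{i\le I}\log\ell_i\le Y(t+t^{1/5})+O(1).
$$
Combined with (19), this proves Theorem 3.

**Proof of Corollary 4.** Let $\mathcal V(r):=Z_0+\dots+Z_r$. If $\tau_i\le r<\tau_{i+1}$, then Theorem 1 and Lemma 5 give $\log\mathcal V(r)\ge i^2-O(i)$, while $\log r\sim2i$. So the smallest $r=r(t)$ with $\mathcal V(r)\ge t$ satisfies $r(t)=t^{o(1)}$.

Give the edges of $\mathcal C$ unit conductance, and join each vertex $v$ to a cemetery by an edge of conductance $\deg(v)/t$. Send a unit flow from $o$ to the cemetery, divided equally among the $\mathcal V(r)$ vertices of height at most $r$. Its energy is at most $r+t/\mathcal V(r)\le r+1$. By Thomson's principle,
$$
\sum_{k\ge0}\Big(\frac t{t+1}\Big)^k\mathsf p_k\le2\deg(o)\,(r(t)+1).
$$
Since $\mathsf p_{2k}$ is nonincreasing, this gives $\mathsf p_{2t}\le t^{-1+o(1)}$.

On the other hand, $\mathcal C$ is a locally finite tree with only one infinite ray from $o$, so it is recurrent. Hence $\sum_t\mathsf p_{2t}=\infty$, and the upper limit cannot be smaller than $-1$. The corollary is proved.
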